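# Equivariant Euler characteristics and the adjunction formula

Claude

*Autonomous unpublished manuscript*

**Abstract:** For certain tame abelian covers $X/Y$ of arithmetic surfaces, Cassou-Noguès and Taylor compared the equivariant Euler characteristics of $\omega_{X/Y}$ and $\omega_{X/Y}^{1/2}$ with that of $\mathcal O_X$, by means of intersection numbers of resolvent divisors. We give a short proof of their formulas, in which the adjunction formula for a single fibre component replaces the localized Riemann–Roch theorem. The argument treats all cases at once and removes a factor $2$ from the result.

## Introduction

In a tame Galois extension of number fields with group $G$, every $G$-stable fractional ideal has a class in the locally free class group $\mathrm{Cl}(\mathbf Z[G])$. Taylor [T] showed that the ring of integers and the codifferent have the same class. One way to compare two such ideals is to study their quotient, which is a finite module. This method goes back to Chase [Ch], and Caputo and Vinatier [CV] applied it to the square root of the codifferent.

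For a tame $G$-cover $X\to Y$ of projective schemes over $\mathbf Z$, the corresponding invariant is the Euler characteristic $\chi^P(\mathcal F)\in\mathrm{Cl}(\mathbf Z[G])$ of a coherent $G$-sheaf $\mathcal F$ (see [C], [CE]). For abelian covers of arithmetic surfaces, Cassou-Noguès and Taylor computed $2\chi^P(\mathcal O_X)-2\chi^P(\mathcal F)$ when $\mathcal F$ is $\omega_{X/Y}$ or $\omega_{X/Y}^{1/2}$, together with a twisted variant. These are Theorems 1.7 and 1.8 of [CT].

Their proof, the only earlier one known to us, follows the method of Chinburg, Pappas and Taylor [CPT]. It passes to the determinant of cohomology and describes the eigensheaves of $\mathcal F$ by Lagrange resolvents. It then computes localized Chern characters and applies the Riemann–Roch theorem for singular schemes.

None of these tools is needed. We pass from an eigensheaf of $\mathcal O_X$ to the corresponding eigensheaf of $\mathcal F$ by adding one fibre component at a time. By adjunction, the Euler characteristic of each step is the increment of one fixed quadratic function, so the sum telescopes. The return to $\mathrm{Cl}(\mathbf Z[G])$ is a statement about finite modules, which can be checked on simple ones.

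The resolvent sheaves and divisors, and the idea of examining the cokernel one character at a time, are taken from [CPT] and [CT]. A remark in Section 1 of [CT] suggests that the techniques of [CEPT] should also apply, because the sheaves agree on the generic fibre. Our use of finite modules is in the spirit of Chase. Adding curves one at a time is the classical way to prove Riemann–Roch on a surface over a field (see V.1.6 in [H]), and Kafkas [K] uses an equivariant form of it for complex surfaces. Our contribution is the observation that these elementary devices give the whole theorem.

The results are stated in Section 1. The complete proof of the formulas occupies Sections 2 and 3, and uses no result of [CT] or [CPT]. Section 4 contains an application which strengthens Theorem 1.9 of [CT], and Section 5 contains an example.

## 1. Notation and statement of results

Let $G$ be a finite abelian group of order $n$, which may be even. Let $X$ and $Y$ be regular schemes, projective and flat over $S=\operatorname{Spec}(\mathbf Z)$, with fibres of pure dimension one. Let $\pi:X\to Y=X/G$ be a $G$-cover which is a torsor outside the fibres over a finite set $\Sigma$ of primes not dividing $n$. The morphism $\pi$ is flat, being a finite morphism between regular schemes of the same dimension.

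The action is tame, so $R\Gamma(X,\mathcal F)$ is a perfect complex of $\mathbf Z[G]$-modules for each coherent $G$-sheaf $\mathcal F$ (see [CE]). By definition, $\chi^P(\mathcal F)$ is its class in $\mathrm{Cl}(\mathbf Z[G])=K_0(\mathbf Z[G])/\langle\mathbf Z[G]\rangle$. We write this group additively.

We call a sheaf *admissible* if it has the form $\mathcal O_X(D)$, where $D$ is a $G$-invariant divisor supported over $\Sigma$. The group acts on it through its action on rational functions. Let $e_x$ be the order of the inertia group at a codimension one point $x$, and put $D_{X/Y}=\sum_x(e_x-1)x$. Then $\mathcal O_X$ and $\omega_{X/Y}=\mathcal O_X(D_{X/Y})$ are admissible. When $n$ is odd, so is $\omega_{X/Y}^{1/2}=\mathcal O_X(\frac12D_{X/Y})$.

**Intersection numbers.** Fix $p\in\Sigma$ and put $R=\mathbf Z_p[\mu_n]\subset\mathbf Q_p^c$. This is a discrete valuation ring with uniformizer $p$, and we write $k$ for its residue field. The schemes $X'=X\otimes R$ and $Y'=Y\otimes R$ are regular.

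A *component* will mean an irreducible component $y$ of the special fibre of $Y'$, with its reduced structure. A *vertical divisor* is a linear combination of components, where we allow rational coefficients. For an invertible sheaf $\mathcal A$ on $Y'$ and components $y,z$ we set
$$\mathcal A\cdot y=\deg_k(\mathcal A|_y),\qquad z\cdot y=\mathcal O_{Y'}(z)\cdot y .$$
The first pairing is additive in $\mathcal A$ and the second is symmetric (Theorem 9.1.12 in [Li]). We extend both by linearity, and we write $K$ for the class of $\omega_{Y'/R}$.

**Resolvents.** For a character $\varphi:G\to R^\times$ and a module or sheaf $M$ over $R[G]$, let $M_\varphi$ be the part on which $G$ acts through $\varphi$. As $n\in R^\times$, it is cut out by an idempotent. Hence $M\mapsto M_\varphi$ is exact and commutes with cohomology.

For admissible $\mathcal F$ we abbreviate $(\pi_*\mathcal F\otimes R)_\varphi$ to $\mathcal F_\varphi$. As in Section 3 of [CT], the *resolvent divisor* $r=r_p(\mathcal F,\varphi)$ is the vertical divisor for which multiplication of functions identifies $\mathcal F_\varphi^{\otimes n}$ with $\mathcal O_{Y'}(-nr)$. Its existence is checked in Lemma 2.1.

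**Classes.** An integer-valued function $m$ on the characters $G\to R^\times$ is *invariant* if it is constant on Galois orbits over $\mathbf Q_p$. Equivalently, there is an element $a\in\mathbf Q_p[G]^\times$, necessarily unique, with $\varphi(a)=p^{m(\varphi)}$ for all $\varphi$. We then let $t_p(m)\in\mathrm{Cl}(\mathbf Z[G])$ be the class of the fractional ideal whose completions are $a\mathbf Z_p[G]$ at $p$ and $\mathbf Z_q[G]$ at all $q\ne p$.

The map $t_p$ is additive. In Fröhlich's Hom-description, normalized as in Section 4.2 of [CT], $t_p(m)$ is the class $t(g_p)$ with $g_p^*(\varphi)=p^{m(\varphi)}$.

Finally, let $\mathcal L$ be an invertible sheaf on $Y$, and let $L$ be the class of its pullback to $Y'$. For a vertical divisor $r$ we put
$$T(r)=r^2+(K-2L)\cdot r .$$

**Theorem 1.1.** *Let $\mathcal F_1$ and $\mathcal F_2$ be admissible. For each $p\in\Sigma$ the function*
$$m_p(\varphi)=\tfrac12\Big(T\big(r_p(\mathcal F_2,\varphi)\big)-T\big(r_p(\mathcal F_1,\varphi)\big)\Big)$$
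*is integer-valued and invariant, and in $\mathrm{Cl}(\mathbf Z[G])$ we have*
$$\chi^P(\mathcal F_1\otimes\pi^*\mathcal L)-\chi^P(\mathcal F_2\otimes\pi^*\mathcal L)=\sum_{p\in\Sigma}t_p(m_p).$$

Take $\mathcal F_1=\mathcal O_X$ and multiply by $2$. The choice $\mathcal L=\mathcal O_Y$ gives $T(r)=r^2+K\cdot r$, while a square root $\mathcal L$ of $\omega_{Y/S}$ gives $T(r)=r^2$. We thus obtain Theorems 1.7 and 1.8 of [CT]:

**Corollary 1.2** (Cassou-Noguès, Taylor). *Suppose that $n$ is odd, and let $\mathcal F$ be $\omega_{X/Y}$ or $\omega_{X/Y}^{1/2}$.*

*i) Put $T_p(\mathcal F,\varphi)=r_p(\mathcal F,\varphi)^2+K\cdot r_p(\mathcal F,\varphi)$, and likewise for $\mathcal O_X$. Then*
$$2\chi^P(\mathcal O_X)-2\chi^P(\mathcal F)=\sum_{p\in\Sigma}t(g_p),\qquad g_p^*(\varphi)=p^{\,T_p(\mathcal F,\varphi)-T_p(\mathcal O_X,\varphi)} .$$

*ii) Suppose that $\omega_{Y/S}$ has a square root, and let a tilde denote the twist by its pullback to $X$. Then*
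$$2\chi^P(\tilde{\mathcal O}_X)-2\chi^P(\tilde{\mathcal F})=\sum_{p\in\Sigma}t(\tilde g_p),\qquad \tilde g_p^*(\varphi)=p^{\,r_p(\mathcal F,\varphi)^2-r_p(\mathcal O_X,\varphi)^2} .$$

Let $\mathcal M$ be the maximal order of $\mathbf Q[G]$, and put $D(\mathbf Z[G])=\ker\big(\mathrm{Cl}(\mathbf Z[G])\to\mathrm{Cl}(\mathcal M)\big)$. In Section 4 we deduce:

**Theorem 1.3.** *The class $\chi^P(\mathcal O_X)-\chi^P(\omega_{X/Y})$ lies in $D(\mathbf Z[G])$.*

**Remarks.**

**1.** It is noted in [CT] that the factor $2$ can sometimes be dropped. Theorem 1.1 shows that it always can.

**2.** If $G$ is an $l$-group then so is $D(\mathbf Z[G])$, and $D(\mathbf Z[G])=0$ if $G$ has prime order (see §50 in [CR]). Hence Theorem 1.3 implies all three parts of Theorem 1.9 of [CT]. There, twice the class is shown to lie in $D(\mathbf Z[G])$ when $G$ is an $l$-group and $l$ is regular.

## 2. Resolvents and intersection numbers

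In this section we fix $p\in\Sigma$ and a character $\varphi$.

**Lemma 2.1.** *i) For admissible $\mathcal F$, the sheaf $\mathcal F_\varphi$ is invertible, the divisor $r=r_p(\mathcal F,\varphi)$ exists, and $\mathcal F_\varphi\cdot y=-r\cdot y$ for every component $y$.*

*ii) Let $\mathcal F_1\subset\mathcal F_2$ be admissible, with resolvent divisors $r_1$ and $r_2$. Then $r_1-r_2$ has non-negative integer coefficients, and $\mathcal F_{2,\varphi}=\mathcal F_{1,\varphi}(r_1-r_2)$.*

*Proof.* Since $\pi$ is finite and flat, $\pi_*\mathcal F\otimes R$ is locally free, and so is its direct summand $\mathcal F_\varphi$.

On the generic fibre, $\mathcal F$ is the structure sheaf and $\pi$ is a torsor. There $\pi_*\mathcal F\otimes R$ is, étale locally, the algebra of functions $G\to\mathcal O_{Y'}$. The $\varphi$-part of this algebra is free on one function with values in $\mu_n$. It follows that $\mathcal F_\varphi$ has rank one, and that for any local generator $s$ the $G$-invariant rational function $s^n$ is a unit on the generic fibre.

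Two local generators differ by a unit. So the divisors $\operatorname{div}(s^n)$ glue to a vertical divisor $nr$ on $Y'$, and $s^{\otimes n}\mapsto s^n$ identifies $\mathcal F_\varphi^{\otimes n}$ with $\mathcal O_{Y'}(-nr)$. Taking degrees on $y$ and dividing by $n$ gives i).

For ii), choose local generators $s_i$ of $\mathcal F_{i,\varphi}$, and write $s_1=us_2$ with $u$ a local section of $\mathcal O_{Y'}$. From $s_1^n=u^ns_2^n$ we get $\operatorname{div}(u)=r_1-r_2$, which gives both assertions. ∎

For a coherent sheaf $\mathcal Q$ on $Y'$ supported on the special fibre, put
$$\chi(\mathcal Q)=\operatorname{length}_RH^0(Y',\mathcal Q)-\operatorname{length}_RH^1(Y',\mathcal Q).$$
This is additive in exact sequences, since the support has dimension at most one. For a component $y$ and an invertible sheaf $\mathcal A$ on $Y'$ we have
$$\chi(\mathcal A|_y)=\mathcal A\cdot y+\chi(\mathcal O_y),\qquad 2\chi(\mathcal O_y)=-(K+y)\cdot y. \tag{1}$$
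These are the Riemann–Roch formula for the curve $y$ and the adjunction formula (Theorems 7.3.17 and 9.1.37 in [Li]). Neither requires $y$ to be smooth or geometrically irreducible.

**Proposition 2.2.** *In the situation of Lemma 2.1 ii),*
$$2\chi\big((\mathcal F_{2,\varphi}/\mathcal F_{1,\varphi})\otimes\mathcal L\big)=T(r_2)-T(r_1).$$

*Proof.* Let $\mathcal A$ be an invertible sheaf and $r$ a vertical divisor such that $\mathcal A\cdot z=(L-r)\cdot z$ for all components $z$. For any component $y$, the pair $(\mathcal A(y),\,r-y)$ has the same property. Moreover $\mathcal A(y)/\mathcal A=\mathcal A(y)|_y$, so (1) gives
$$2\chi\big(\mathcal A(y)/\mathcal A\big)=2(L-r+y)\cdot y-(K+y)\cdot y=T(r-y)-T(r).$$
By Lemma 2.1 i) we may start from the pair $(\mathcal F_{1,\varphi}\otimes\mathcal L,\,r_1)$. By Lemma 2.1 ii), finitely many such steps lead to $(\mathcal F_{2,\varphi}\otimes\mathcal L,\,r_2)$. Adding the resulting equalities proves the proposition. ∎

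## 3. Finite modules and their classes

### 3.1 A representative for a finite module

For a finite $\mathbf Z[G]$-module $M$ and $p\in\Sigma$, put $\ell_{p,M}(\varphi)=\operatorname{length}_R(M\otimes R)_\varphi$. The following description of the class of $M$ is standard, and we include its proof.

**Lemma 3.1.** *Suppose that every prime dividing the order of $M$ lies in $\Sigma$. Then $M$ is perfect, each function $\ell_{p,M}$ is invariant, and in $\mathrm{Cl}(\mathbf Z[G])$ we have*
$$[M]=-\sum_{p\in\Sigma}t_p(\ell_{p,M}).$$

*Proof.* The assertions pass to extensions of modules. So we may take $M=\mathbf Z[G]/I$, where $I$ is a maximal ideal containing some $p\in\Sigma$. The completion of $M$ at any other prime is zero.

Since $p\nmid n$, the ring $\mathbf Z_p[G]$ is a product of discrete valuation rings with uniformizer $p$. Thus $I\mathbf Z_p[G]$ is generated by an element $a$ which is $p$ in one factor and $1$ in the others. In particular $I$ is locally free, so $M$ is perfect and $[M]=-[I]$.

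Finally, $(M\otimes R)_\varphi=R/\varphi(a)R$ and $\varphi(a)\in\{1,p\}$. Therefore $\varphi(a)=p^{\ell_{p,M}(\varphi)}$ for all $\varphi$. This says that $\ell_{p,M}$ is invariant and that $[I]=t_p(\ell_{p,M})$. ∎

### 3.2 Proof of Theorem 1.1

Write $\mathcal F_i=\mathcal O_X(D_i)$. By comparing both sheaves with $\mathcal O_X(\max(D_1,D_2))$ and subtracting, we may assume that $\mathcal F_1\subset\mathcal F_2$. Define $\mathcal Q$ by the exact sequence of $\mathcal O_Y[G]$-modules
$$0\to\pi_*\mathcal F_1\otimes\mathcal L\to\pi_*\mathcal F_2\otimes\mathcal L\to\mathcal Q\to0 .$$
The sheaf $\mathcal Q$ is coherent and supported on the fibres over $\Sigma$. So the modules $H^i=H^i(Y,\mathcal Q)$ are finite, satisfy the hypothesis of Lemma 3.1, and vanish for $i>1$.

As $\pi$ is finite, $R\Gamma(Y,\pi_*\mathcal F_i\otimes\mathcal L)=R\Gamma(X,\mathcal F_i\otimes\pi^*\mathcal L)$. Classes of perfect complexes are additive in exact triangles, and therefore
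$$\chi^P(\mathcal F_1\otimes\pi^*\mathcal L)-\chi^P(\mathcal F_2\otimes\pi^*\mathcal L)=[H^1]-[H^0]=\sum_{p\in\Sigma}t_p\big(\ell_{p,H^0}-\ell_{p,H^1}\big).$$
Flat base change from $\mathbf Z$ to $R$ gives
$$(H^i\otimes R)_\varphi=H^i\big(Y',(\mathcal F_{2,\varphi}/\mathcal F_{1,\varphi})\otimes\mathcal L\big).$$
Hence $\ell_{p,H^0}-\ell_{p,H^1}=m_p$ by Proposition 2.2. In particular $m_p$ is integer-valued and invariant. This proves Theorem 1.1, and with it Corollary 1.2. ∎

## 4. The canonical sheaf and the kernel group

### 4.1 The coefficients of a resolvent divisor

The proof above did not need the values of these coefficients, but the applications do. They are computed in Proposition 3.2 of [CT], and can also be read off directly as follows.

Let $y$ be a component, with valuation $v_y$ and ramification index $e_y$, and let $D$ have multiplicity $d_y$ at the points above $y$. Let $s$ be a non-zero rational function near $\pi^{-1}(y)$ on which $G$ acts through $\varphi$, and put $\rho=v_y(s^n)/n$. Then $s$ has valuation $e_y\rho\in\mathbf Z$ at every point above $y$.

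Any other such function is $us$ with $u$ rational on $Y'$. It is a section of $\mathcal O_X(D)_\varphi$ at the generic point of $y$ exactly when $v_y(u)+\rho\ge-d_y/e_y$. Hence:

> *The coefficient of $y$ in $r_p(\mathcal O_X(D),\varphi)$ is the least element of $\rho+\mathbf Z$ which is at least $-d_y/e_y$.*

Write $r_p(\mathcal O_X,\varphi)=\sum_y\rho_y\,y$, so that $0\le\rho_y<1$, and let $f$ be the sum of the components with $\rho_y\neq0$. If $\varphi$ has order $N$, then $s^N$ is $G$-invariant, so $N\rho_y\in\mathbf Z$. Apply the rule to $s^a$, first with $d_y=0$ and then with $d_y=e_y-1$. For $a$ prime to $N$ we obtain
$$r_p(\mathcal O_X,\varphi^a)=\sum_y\{a\rho_y\}\,y,\qquad r_p(\omega_{X/Y},\varphi^a)=r_p(\mathcal O_X,\varphi^a)-f, \tag{2}$$
where braces denote the fractional part.

### 4.2 Proof of Theorem 1.3

We apply Theorem 1.1 with $\mathcal F_1=\mathcal O_X$, $\mathcal F_2=\omega_{X/Y}$ and $\mathcal L=\mathcal O_Y$. Fix $p\in\Sigma$ and a character $\varphi$ of order $N$. Put $F=\mathbf Q(\mu_N)\subset\mathbf Q_p^c$, and let $v$ be the valuation of $\mathbf Q_p^c$ with $v(p)=1$. For $a$ prime to $N$, let $\sigma_a$ be the automorphism of $F(\zeta_p)$ which fixes $\zeta_p$ and is the $a$-th power on $\mu_N$.

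The character $\varphi$ maps the ideal defining $t_p(m_p)$ to a fractional ideal $\mathfrak a$ of $F$. This ideal is supported above $p$, and it is determined by the equalities $v(\sigma_a\mathfrak a)=m_p(\varphi^a)$. It suffices to show that $\mathfrak a$ is principal. By (2),
$$m_p(\varphi^a)=c-\sum_y(f\cdot y)\{a\rho_y\},\qquad c=\tfrac12(f-K)\cdot f. \tag{3}$$
Here $c$ is an integer, because each $(K+y)\cdot y$ is even by (1).

The Frobenius automorphism of $R$ permutes the components and preserves intersection numbers. It commutes with $G$, so it carries $r_p(\mathcal O_X,\varphi)$ to $r_p(\mathcal O_X,\varphi^p)$, and by (2) it fixes $f$. Thus $f\cdot y$ is constant along each orbit. It also follows from (2) that, if the orbit of $y$ has length $h$, then $(p^h-1)\rho_y\in\mathbf Z$ and the coefficients of $r_p(\mathcal O_X,\varphi)$ along the orbit are the $\{p^i\rho_y\}$ with $0\le i<h$.

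Put $q=p^h$, let $\theta$ be the Teichmüller character of $\mathbf F_q^\times$, and form the Gauss sum
$$\tau_y=-\sum_{u\in\mathbf F_q^\times}\theta(u)^{-(q-1)\rho_y}\,\zeta_p^{\operatorname{Tr}(u)}\in F(\zeta_p).$$
It is a unit away from $p$, its $N$-th power lies in $F$, and Stickelberger's factorization states that
$$v(\sigma_a\tau_y)=\sum_{0\le i<h}\{ap^i\rho_y\}$$
(see §§6.1 and 6.2 in [W]). Let $y$ run over representatives of the orbits, and set $\gamma=p^c\prod_y\tau_y^{-f\cdot y}$. Then (3) gives $v(\sigma_a\gamma)=m_p(\varphi^a)$ for all $a$ prime to $N$.

It remains to see that $\gamma\in F$, and we argue as in the usual proof of Stickelberger's theorem. Since $v(\gamma)=m_p(\varphi)$ is an integer, $\gamma p^{-v(\gamma)}$ is an $N$-th root of an element of $F$ which is a unit at $v$. As $p\nmid N$, the extension $F(\gamma)/F$ is unramified at $v$. But it lies inside $F(\zeta_p)/F$, which is totally ramified at $v$. Hence $\gamma\in F$ and $\mathfrak a=(\gamma)$. ∎

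## 5. A modular example

As a check on the normalizations, consider the cover studied in Section 6 of [CT]. Here $p\equiv1 \pmod{24}$, the prime $l>3$ divides $p-1$, and $X\to Y$ is a model of the degree $l$ subcover of $X_1(p)\to X_0(p)$. One has $\Sigma=\{p\}$. The cover is ramified along a single component $y_0\simeq\mathbf P^1_{\mathbf F_p}$, with ramification index $l$, and $y_0^2=-(p-1)/12$.

Let $\psi$ be the character by which $G$ acts on the cotangent line at the point above $y_0$, and let $0\le a<l$. By Section 4.1 we have $r_p(\mathcal O_X,\psi^a)=\frac al\,y_0$. The divisor $r_p(\omega_{X/Y}^{1/2},\psi^a)$ is the same for $a<l/2$, and equals $(\frac al-1)y_0$ for $a>l/2$. In the latter case the quotient of the two eigensheaves is a line bundle of degree $(1-\frac al)y_0^2$ on $\mathbf P^1$. Hence $\chi^P(\mathcal O_X)-\chi^P(\omega_{X/Y}^{1/2})=t_p(m)$, where
$$m(\psi^a)=\begin{cases}0&\text{if }a<l/2,\\[2pt] 1-\frac{p-1}{12}\left(1-\frac al\right)&\text{if }a>l/2.\end{cases}$$
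The numbers $-2m(\psi^a)$ agree with the exponents found in Section 6.2 of [CT] for $2\chi^P(\omega_{X/Y}^{1/2})-2\chi^P(\mathcal O_X)$.
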